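# Threshold of instability and periodic solutions in an Ostwald ripening process

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper treats the mean-field model of Ostwald ripening in which droplets are supplied steadily and withdrawn at a cutoff radius $Y$. Simulations by Wilkinson, using a Gaussian distribution of injected radii, showed a transition to sustained oscillations. Here the steady state and its response kernel are found exactly. The transition is proved to occur, with a bifurcation of periodic solutions, for every cutoff beyond the centre of the Gaussian. For injected distributions with tail probability decaying as $y^{-\kappa}$, stability at large $Y$ is decided by a universal exponent $\kappa_{\rm c}\approx3.6$. Above this value, except for a discrete set of $\kappa$, periodic solutions of finite amplitude exist for all sufficiently large $Y$, with period of order $Y^{2+3/\kappa}$. Periodic solutions also exist for all large $Y$ in the Gaussian case.

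## 1. Introduction

In Ostwald ripening (see [1] for a review), large droplets grow by absorbing vapour released by smaller ones. The mean-field theory of Lifshitz and Slyozov [2] and Wagner [3] describes a closed system, which coarsens indefinitely. Wilkinson [4] studied an open version, with a constant supply of new droplets and removal at a fixed radius. His simulations, for Gaussian injection, showed the steady state giving way to a limit cycle. He related the onset to the zeros of a response function, whose kernel was obtained numerically, and gave a heuristic estimate of the period, proportional to the cube of the cutoff. A sequel [5] reports simulations of the closed system.

Oscillations are known in related problems. Continuous crystallisers become unstable when nucleation is sufficiently sensitive to supersaturation [6], and coagulation with a source and a sink oscillates in simulations [7]. Pego and Velázquez [8] proved a Hopf bifurcation in a finite Becker-Döring system with atomisation. The closest analytical work is by Niethammer, Pego, Schlichting and Velázquez [9]. They formally derived a transport model for a Becker-Döring system with injection and depletion, and gave analytical and numerical evidence for Hopf bifurcations. Damped oscillations in a Lifshitz-Slyozov model with different rates are described in [10]. None of these works proves that the model of [4] is unstable, or that it has periodic solutions.

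This paper proves both statements, and identifies the property of the injected distribution which controls them. Section 2 gives the steady state and the kernel explicitly. Section 3 obtains a sharp criterion for stability at large cutoff, and confines the stability boundary of the Gaussian model between two straight lines. Section 4 constructs periodic solutions of the full nonlinear equations, both at the threshold and far beyond it. Section 5 compares the results with [4] and states what remains open.

## 2. Equations of motion

### 2.1 The model and its trajectories

In the dimensionless variables of [4], with unit injection rate, the density $f(y,t)$ of droplets of radius $y\in(0,Y)$ and the supersaturation $x(t)$ satisfy

$$\partial_tf+\partial_y(uf)=p(y),\qquad u=\frac xy-\frac1{y^2},\tag{2.1}$$

$$\epsilon\dot x=N-xL,\qquad N=\int_0^Yf\,dy,\qquad L=\int_0^Yyf\,dy.\tag{2.2}$$

The mean radius is $\mu=L/N$. The constant $\epsilon$ is $1/A$ in [4], and $\epsilon=0$ gives the constraint $x\mu=1$. Any fixed $\epsilon\ge0$ is allowed below. The probability density $p$ is positive and continuously differentiable on $[0,Y]$. Write

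$$Q(y)=\int_y^Yp,\qquad m=\int_0^Yy^3p\,dy.$$

The letters $c$ and $C$ denote positive constants, which may change from line to line.

Let $x(t)$ be bounded and continuous on the whole time axis, with $\inf x>1/Y$. Let $\eta_y(s)$ be the radius, at time $t-s$, of the trajectory which has radius $y$ at time $t$. It obeys $\partial_s\eta^2=2/\eta-2x(t-s)$ and remains in $[0,Y]$. Any two such trajectories converge, because

$$\partial_s\ln|\eta^2-\tilde\eta^2|=-\frac2{\eta\tilde\eta(\eta+\tilde\eta)}\le-\frac1{\max(\eta,\tilde\eta)^3}.\tag{2.3}$$

Counting the droplets injected between two trajectories gives the number with radius greater than $y$:

$$S(y,t)=\int_0^\infty[Q(\eta_y)-Q(\eta_Y)]\,ds,\qquad N=S(0,t),\qquad L=\int_0^YS\,dy.\tag{2.4}$$

The integral converges exponentially, and $f=-\partial_yS$ solves (2.1) in the weak sense. A solution of the model is a function $x(t)$ which satisfies (2.2) with these $N$ and $L$.

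Both $N$ and $L$ depend continuously on $x$. By (2.3) and the boundedness of $\partial_s\eta^3$, they are also Hölder continuous in $t$, uniformly when $x$ is confined to a fixed range.

### 2.2 Steady state and response kernel

Put $x=1/r$, so that the velocity is $u_0=(y-r)/(ry^2)$. Equation (2.2) requires $0<r<Y$. The only integrable stationary solution of (2.1) has $u_0f_0=Q(r)-Q(y)$. Then

$$N-xL=-\int_0^Y y^2u_0f_0\,dy=\tfrac13\,[m-Y^3Q(r)].$$

There is therefore exactly one steady state:

$$Q(r)=\frac m{Y^3},\qquad f_0=yg(y),\qquad g(y)=ry\,p_{\rm av}(y),\tag{2.5}$$

where $p_{\rm av}(y)$ is the average of $p$ between $r$ and $y$.

For a Gaussian centred on $1$ with width $\Delta$, and $(\Delta,Y)=(0.1,2.5)$, $(0.3,4)$, $(0.5,10)$, normal tables give $r=1.15$, $1.62$, $2.46$. The mean radii reported in [4] are $1.149$, $1.614$, $2.453$.

Now let $x=1/r+\xi(t)$, and let $S_0$ be the steady value of $S$. Along a perturbed trajectory,

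$$\partial_sS_0(\eta)=Q(r)-Q(\eta)+\xi(t-s)g(\eta).$$

Integrating the difference of this relation for $\eta_y$ and $\eta_Y$ gives the exact formula

$$S(y,t)-S_0(y)=\int_0^\infty\xi(t-s)\,[g(\eta_y)-g(\eta_Y)]\,ds.\tag{2.6}$$

By (2.3) and dominated convergence, replacing $\eta$ by the unperturbed trajectory $\eta^0$ makes an error $o(\|\xi\|)$, in the supremum norm. This trajectory is explicit:

$$E(\eta^0_y/r)=E(y/r)\,e^{-s/r^3},\qquad E(a)=(a-1)e^{a+a^2/2}.\tag{2.7}$$

Define

$$M(s)=\int_0^Yy^2g(\eta_y^0(s))\,dy.\tag{2.8}$$

Then $M(0)$ is the steady value of $L$, and $M(\infty)=g(r)Y^3/3$. Use $\partial_s\eta^0_y=-u_0(y)\partial_y\eta^0_y$ to differentiate (2.8), and integrate by parts. Comparison with (2.6) gives

$$N-xL=-M(0)\xi(t)-\int_0^\infty M'(s)\xi(t-s)\,ds+o(\|\xi\|).\tag{2.9}$$

The kernel of [4] is thus $K(s)=r^2M'(s)/M(0)$. Perturbations proportional to $e^{zt}$ correspond to zeros of

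$$H(z)=\epsilon z+M(0)+\int_0^\infty M'(s)e^{-zs}ds=z[\epsilon+\hat M(z)],\tag{2.10}$$

where the hat denotes a Laplace transform.

As in [4], the steady state is called *unstable* if $H$ has a zero with ${\rm Re}\,z>0$. It is called *stable* if there is no zero with ${\rm Re}\,z\ge0$. Since $M>0$ and $H(0)=M(\infty)>0$, there is no zero on $[0,\infty)$, so any instability is oscillatory.

## 3. Stability

### 3.1 Power-law tails

Fix a positive, continuously differentiable density $p$ on $[0,\infty)$ with finite third moment. Let $Q_\infty(y)=\int_y^\infty p$, and assume the von Mises condition

$$\lim_{y\to\infty}\frac d{dy}\frac{Q_\infty}p=\frac1\kappa,\qquad3\le\kappa\le\infty.\tag{3.1}$$

Pareto tails $Q_\infty\propto y^{-\kappa}$ satisfy this. Gaussian, gamma and log-normal distributions have $\kappa=\infty$.

The density is truncated at $Y$. Renormalising it only multiplies $\epsilon$ by a factor tending to one, and will be omitted. Since $y^3Q_\infty(y)\to0$, equation (2.5) shows that $r\to\infty$, $r/Y\to0$ and $Y^3Q_\infty(r)\sim m$ as $Y\to\infty$. Define

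$$s_*=\tfrac12rY^2,\qquad k(\sigma)=\tfrac32\sigma^{1/2}\ \text{ on }[0,1],\qquad k=0\ \text{ elsewhere}.$$

Take $\kappa$ finite, and put $n=\kappa-1$. Let $\Phi_s(y)$ be the radius reached from $y$ after time $s$ in the steady state, held fixed on arrival at $0$ or $Y$. Writing $g(\eta)=g(Y)-\int_\eta^Yg'$ in (2.8) gives

$$M'(s)=-\frac13\int_0^Yg'(y)\,\partial_s[\Phi_s(y)^3]\,dy.\tag{3.2}$$

Condition (3.1) implies $yp'/p\to-\kappa-1$. Hence

$$G(a)\equiv\frac{g(ra)}{rQ_\infty(r)}\to\frac{a(1-a^{-\kappa})}{a-1},$$

together with its derivative, locally uniformly for $a>0$. Also $|G'|\le Ca^{-2}$ for $a\ge2$. The limit equals $\kappa$ at $a=1$, and tends to $1$ as $a\to\infty$.

The range $y<r$ contributes at most $\int_0^ry^3|g'|\,dy$ to the $L^1$ norm of (3.2). Here $|g'|\le4Q_\infty+2yp$ for $y\le r/2$, and $|g'|\le CQ_\infty(r)$ for $r/2\le y\le r$. Because the third moment is finite, this contribution is $o(r)$.

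For fixed $a>1$, (2.7) shows that $\partial_\sigma[\Phi_{s_*\sigma}(ra)/Y]^3\to k(\sigma)$ almost everywhere. These functions are non-negative, with integrals tending to $1$, so they converge in $L^1$. Put $M_*=rY^3Q_\infty(r)/3\sim rm/3$. Dominated convergence in $a$ gives

$$s_*M'(s_*\sigma)/M_*\to nk(\sigma)\quad\text{in }L^1.$$

Since $M(\infty)\sim\kappa M_*$, it follows that $M(0)\sim M_*$. Thus, uniformly for ${\rm Re}\,\zeta\ge0$,

$$\frac{H(\zeta/s_*)}{M_*}=\frac{\epsilon\zeta}{s_*M_*}+1+n\hat k(\zeta)+o(1).\tag{3.3}$$

Because $|\hat k|\le3/|\zeta|$ in this half-plane, the real part of (3.3) is positive for $|\zeta|\ge6n$. By Hurwitz's theorem, stability is decided by the zeros of $1+n\hat k$.

Integration by parts gives two identities:

$$\zeta e^\zeta\hat k=\int_0^1k'(\sigma)\,[e^{\zeta(1-\sigma)}-1]\,d\sigma,\qquad\zeta\hat k'=\tfrac32(e^{-\zeta}-\hat k).\tag{3.4}$$

The first expression has negative real part when ${\rm Re}\,\zeta\le0$ and $\zeta\ne0$ (an argument going back to Pólya [11]). So if $\hat k(i\omega)$ is real and $\omega>0$, then $\hat k(i\omega)\sin\omega>0$.

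Now $\hat k(-i\omega)=\frac32\omega^{-3/2}I(\omega)$, where $I(\omega)=\int_0^\omega t^{1/2}e^{it}dt$. The imaginary part of $I$ is monotone between successive multiples of $\pi$, and alternates in sign at those multiples. Therefore $\hat k(i\omega)$ is real and negative at exactly one point $\omega_j$ of each interval $((2j-1)\pi,2j\pi)$, $j\ge1$, and at no other $\omega>0$.

Imaginary zeros of $1+n\hat k$ thus occur only at $n=n_j=-1/\hat k(i\omega_j)$. At these zeros

$$\frac{d\zeta}{dn}=\frac1{n^2\hat k'},\qquad{\rm Re}\,\hat k'(i\omega_j)=-\frac{3\sin\omega_j}{2\omega_j}>0,\tag{3.5}$$

so every crossing is from left to right. For $n<1$ there are no zeros with ${\rm Re}\,\zeta\ge0$, because $|\hat k|\le1$.

To locate the first crossing, integrate by parts and rotate the contour in the tail of the resulting Fresnel integral. This gives

$$\Big|I(\omega)-\tfrac{\sqrt\pi}2e^{3\pi i/4}-e^{i\omega}\big(\tfrac12\omega^{-1/2}-i\omega^{1/2}\big)\Big|\le\tfrac14\omega^{-3/2}.$$

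Hence $I(4.9)$ lies within $0.03$ of $-2.76-0.01i$. Using $I'=\omega^{1/2}e^{i\omega}$, we find $|\omega_1-4.9|<0.02$ and $2.5<n_1<2.7$. For $j\ge2$, $n_j\ge\omega_j/3>\pi$. The threshold is therefore

$$\kappa_{\rm c}=1+n_1\approx3.6.\tag{3.6}$$

### 3.2 Rapidly decaying tails

Put $\chi=Y/r$ and $\nu=rp(r)/Q(r)$. Consider any sequence of models with the following properties:

1. $\chi\to\infty$ and $\nu\to\infty$. If $\epsilon>0$, both $r$ and $m$ are bounded away from zero.
2. $p_{\rm av}(y)\le Cp(r)$ for $|y/r-1|\le1/\nu$.
3. $p_{\rm av}(y)/p(r)\to1$ whenever $0<\nu(y/r-1)\to0$.

It will be shown that the steady state is eventually unstable. Measure radii in units of $r$ and times in units of $r^3$, and now let $G(a)=g(ra)/g(r)$. Then

$$\frac{M}{M(\infty)}=\frac3{\chi^3}\int_0^\chi a^2G(\eta_a^0(s))\,da=M_-+M_+,$$

where the two parts come from $a<1$ and $a>1$. We have $G\le C$ for $|a-1|\le1/\nu$. From (2.5) and $Q(y)\le m/y^3$,

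$$G(a)\le\frac a{\nu(a-1)}\quad(a>1),\qquad a^2G(a)\le\frac{\chi^3}{\nu(1-a)}\quad(a<1).\tag{3.7}$$

Consider $M_+$ first. Put $s=\ln\nu+\sigma\chi^2/2$, and fix $a/\chi$. By (2.7), $\nu(\eta_a^0-1)$ tends to zero if $a^2/\chi^2<\sigma$, and to infinity if $a^2/\chi^2>\sigma$. Correspondingly, $G$ tends to $1$ or to $0$. So $M_+\to\int_{-\infty}^\sigma k$.

Along a trajectory, $\partial_s\ln[\eta/(\eta-1)]=\eta^{-3}\le1$. Taking the geometric mean of (3.7) and $G\le C$ then gives $M_+\le C\min(1,e^{(s-\ln\nu)/2})$. This justifies taking the limit in the Laplace transform.

For $a<1$, (2.7) shows that $(1-\eta_a^0)/[(1-a)e^{-s}]$ lies in $[e^{-3/2},1]$. With $s_a=\ln[\nu(1-a)]$, the quantity $a^2G(\eta_a^0)$ is therefore at most $C\chi^3e^{s-s_a}$ for $s<s_a$, and at most $C$ afterwards. For $0<v<1/2$ this gives

$$\nu^v\int_0^\infty e^{-vs}M_-\,ds\le C(1+\chi^{-3}v^{-1}).$$

When $v$ is of order $\chi^{-2}$, this is bounded, whereas the corresponding term for $M_+$ is of order $\chi^2$.

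In the original units $M(\infty)=r\nu m/3$, so the term in $\epsilon$ is also negligible. Altogether,

$$\frac{\nu^{2\zeta/\chi^2}}{s_*M(\infty)}\,[\epsilon+\hat M(\zeta/s_*)]\to\frac{\hat k(\zeta)}\zeta\tag{3.8}$$

locally uniformly for ${\rm Re}\,\zeta>0$.

The function $\hat k$ is entire of order one, and behaves as $\zeta^{-3/2}$ on the positive axis. By Hadamard's theorem it has infinitely many zeros, and by (3.4) they all have positive real part. Hurwitz's theorem now gives instability.

If (3.1) holds with $\kappa=\infty$, then $\nu\to\infty$ and $p(r+ar/\nu)/p(r)\to e^{-a}$ locally uniformly in $a$. Properties 1–3 follow.

They also hold for any sequence of log-concave densities with $q\equiv m/Y^3\to0$, taking $\epsilon=0$ unless $r$ and $m$ are bounded below. In this case both $Q$ and $1-Q$ are log-concave [12], so that

$$Q(y)\le qe^{-\nu(y/r-1)},\qquad Q(y)\ge q^{y/r}\ \ (y\le r),\qquad|p'(r)|\le\nu p(r)/r.$$

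The first inequality at $y=0$ gives $\nu\ge\ln(1/q)$. The second, with $m\ge y^3Q(y)$ at $y=r/\ln(1/q)$, gives $\chi^{-3}\le eq\ln^3(1/q)$. The third gives $p(y)\le p(r)e^{\nu|y/r-1|}$. This bounds $p_{\rm av}$ from above, and the first inequality bounds it from below for $y>r$, as required.

**Result 1.** *Under (3.1), for all sufficiently large $Y$, the steady state is stable if $\kappa<\kappa_{\rm c}$ and unstable if $\kappa_{\rm c}<\kappa\le\infty$. For $\epsilon=0$ there is a universal $q_0>0$ such that every log-concave injected density with $m<q_0Y^3$ gives instability.*

### 3.3 Gaussian injection

Let $p\propto\exp[-(y-1)^2/2\Delta^2]$ on $[0,Y]$, with $Y>1$, as in [4].

Suppose first that $\Delta\ge Y$, and let $P=\max p$. Then $p\ge e^{-1/2}P$ and $|p'|\le P/Y$, so $|g'|\le3rP/2$.

The steady state satisfies $\int y^2(y-r)p_{\rm av}\,dy=0$. If $r\le Y/2$, the positive part of this integral would exceed $e^{-1/2}PY^4/12$, while the negative part would be at most $PY^4/192$. So $r>Y/2$, and then $\int_0^Yy^2|y-r|\,dy\le3Y^4/32$. Since each backward trajectory moves monotonically from $y$ to $r$,

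$$\int_0^\infty|M'|\,ds\le\tfrac9{64}rPY^4<\tfrac14e^{-1/2}rPY^4\le M(0).$$

Hence ${\rm Re}\,H>0$ for ${\rm Re}\,z\ge0$, and the steady state is stable.

Next let $\Delta\to0$, with $Y$ tending to a finite limit greater than $1$. Then $q=m/Y^3$ has a limit in $(0,1)$, and $r=1+O(\Delta)$. We have $g(ra)\le C/\max(\Delta,|a-1|)$. When $\Delta\ll|a-1|\ll1$, the product $|a-1|g(ra)$ approaches $q$ for $a>1$ and $1-q$ for $a<1$.

In the scaled units of section 3.2, the ratio $(\eta_a^0-1)/[(a-1)e^{-s}]$ is bounded above and below by positive constants, and tends to $1$ as $a\to1$. Put $\Lambda=\ln(1/\Delta)$ and $s=\Lambda\sigma$. For $0<\sigma<1$, the integral (2.8) is dominated by the range $\Delta e^s\ll|a-1|\ll1$, and

$$\Lambda^{-1}e^{-s}M(r^3s)\to1-\sigma.$$

The left side is bounded by $C\min(1,e^{-\Lambda(\sigma-1)})$ for all $\sigma\ge0$. Therefore

$$\Lambda^{-2}\Big[\epsilon+\hat M\Big(\frac{1+\zeta/\Lambda}{r^3}\Big)\Big]\to\int_0^1(1-\sigma)e^{-\zeta\sigma}d\sigma$$

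locally uniformly in $\zeta$. The limit has zeros, again by Hadamard's theorem. So $H$ has zeros tending to $z=1$, and the steady state is unstable.

Finally, take any sequence with $\Delta/Y\to0$ and $Y\ge Y_0>1$. It has a subsequence of the kind just treated, or one with $Y\to\infty$. In the latter case $m\le C(1+\Delta)^3$ gives $q\to0$, while eventually $m\ge1/2$ and $r>1$. Section 3.2 then applies.

**Result 2.** *The Gaussian model is stable for $\Delta\ge Y$. For each $Y_0>1$ there is $c>0$ such that it is unstable whenever $Y\ge Y_0$ and $\Delta\le cY$.*

## 4. Periodic solutions

### 4.1 A criterion for existence

Let $\mathcal T$ be a continuous compact map on continuous $2\pi$-periodic functions $\phi(\tau)$, which commutes with translations and depends on two parameters in a rectangle $D$. Suppose that no fixed point of norm $\rho$ lies over $\partial D$. The system $\phi=\mathcal T\phi$, $\|\phi\|=\rho$ then has an $S^1$-equivariant degree $d(\rho)$, with an integer component for each harmonic $j\ge1$. Three of its properties [13, 14] will be used.

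- It is unchanged by deformations of $\mathcal T$ and $\rho$ during which it remains defined.
- It vanishes if the system has no solution over $D$.
- Suppose $\mathcal T\phi=\mathcal L\phi+o(\|\phi\|)$ uniformly on $D$, where $1-\mathcal L$ multiplies $e^{ij\tau}$ by $H_j$. Suppose also that $H_0>0$ on $D$, and that no $H_j$ vanishes on $\partial D$. Then for small $\rho$ the components of $d(\rho)$ are, up to sign, the winding numbers of the $H_j$ around $\partial D$.

The following consequence uses the strategy of Chow and Mallet-Paret [15], in which a branch of solutions is confined between forbidden periods.

Let $D=[\pi,2\pi]\times[0,1]$, with second coordinate $\lambda$. Suppose that $\mathcal T_Y\to\mathcal T_\infty$ as $Y\to\infty$ in this sense: images of bounded sequences have convergent subsequences, and $\mathcal T_Y\phi_Y\to\mathcal T_\infty\phi$ whenever $\phi_Y\to\phi$ and the parameters converge. Suppose that $\mathcal T_\infty$ satisfies three conditions.

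(a) All its fixed points have norm less than $R$.

(b) It has no non-zero fixed point over the three sides of $D$ other than $\lambda=1$.

(c) It meets the hypotheses of the third property, and $H_1$ has non-zero winding number.

Then there is $\delta>0$ such that, for all large $Y$, $\mathcal T_Y$ has a fixed point with $\lambda=1$ and $\delta\le\|\phi\|\le R$.

To prove this, choose $\delta$ so small that $d(\delta)\ne0$ for $\mathcal T_\infty$. Bounded sequences of fixed points of convex combinations of $\mathcal T_Y$ and $\mathcal T_\infty$ accumulate on fixed points of $\mathcal T_\infty$. For large $Y$, the map $\mathcal T_Y$ therefore has $d(\delta)\ne0$ and $d(R)=0$. So a fixed point of intermediate norm lies over $\partial D$. By (b), it lies on the side $\lambda=1$.

### 4.2 Bifurcation at the threshold

Fix $Y>1$ in the Gaussian model, and let $\Delta_*$ be the supremum of the unstable widths. By Result 2, $0<\Delta_*<Y$.

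It is first necessary to show that imaginary zeros occur only for isolated $\Delta$. The quantities $r$, $\chi$ and $g$ depend analytically on $\Delta$. By (2.7), $M(r^3s)$ is a convergent power series in $e^{-s}$ for large $s$. So $\mathcal H(z)=H(z/r^3)/\Gamma(1+z)$ extends to an entire function of $z$, jointly analytic in $z$ and $\Delta$.

Common zeros of $\mathcal H(z)$ and $\mathcal H(-z)$ are bounded, locally uniformly in $\Delta$, because the zeros of $H$ with ${\rm Re}\,z\ge0$ are. By Weierstrass preparation, the widths admitting a common zero are locally the zeros of a product of resultants, which is analytic in $\Delta$. This set of widths is therefore either discrete or the whole half-line. It omits $\Delta=Y$, so it is discrete. It contains every width with an imaginary zero.

Choose $\Delta_1<\Delta_*<\Delta_2$ so that no width in $[\Delta_1,\Delta_2]$ other than $\Delta_*$ has an imaginary zero. Then $\Delta_1$ is unstable and $\Delta_2$ is stable.

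Given $x(t)=1/r+\phi(\omega t)$, let $X$ be the periodic solution of $\epsilon\dot X=N-XL$, and put $\mathcal T\phi=X-1/r$. This map is compact by section 2.1, and its fixed points solve the model. By (2.9),

$$H_j=\frac{H(ij\omega)}{M(0)+i\epsilon j\omega}.$$

Take $D=[\omega_-,\omega_+]\times[\Delta_1,\Delta_2]$. Choose $\omega_\pm$ to enclose the finitely many positive frequencies of imaginary zeros at $\Delta_*$, with none of these a multiple of $\omega_->0$. No $H_j$ then vanishes on $\partial D$.

By the argument principle, the winding number of $H_1$ is, up to sign, half the number of unstable zeros at $\Delta_1$. Thus $d(\rho)\ne0$ for every small $\rho$. The resulting solutions are non-constant because the steady state is unique. As $\rho\to0$, their parameters can accumulate only at zeros of some $H_j$.

**Result 3.** *For every $Y>1$, the Gaussian model has non-constant periodic solutions with every sufficiently small value of $\|x-1/r\|$, at widths which tend to $\Delta_*$ as this value tends to zero.*

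### 4.3 Reduction for large cutoff

Now let $Y\to\infty$, with $p$ fixed. Either $\kappa$ is finite, or $p$ is Gaussian. In the Gaussian case $\nu$ and $r^2$ are of order $\ln Y$. Introduce a function $\tilde w$ and a new time $\theta$ by

$$x=\frac1{r\tilde w},\qquad dt=s_*\tilde w\,d\theta.$$

Let $\tilde w(\theta)$ be any continuous periodic function with values in $[w_-,w_+]$. For finite $\kappa$, the bounds $w_-<1<w_+$ are positive constants. For the Gaussian, $w_\pm=1\pm10/\nu$. In both cases $\nu r/Y\to0$, and

$$Q_\infty(y)\le CQ_\infty(r)\,r/y,\qquad p(y)\le C\nu Q_\infty(r)/r\qquad(y\ge rw_-).\tag{4.1}$$

In terms of the elapsed $\theta$-time $\sigma$, backward trajectories obey

$$\partial_\sigma\eta=\frac{Y^2}{2\eta^2}(r\tilde w-\eta).\tag{4.2}$$

By (2.3), exactly one trajectory $y_{\rm s}$ stays in $[rw_-,rw_+]$ for all time. It separates the droplets which evaporate from those which reach $Y$. A backward trajectory starting below $2rw_+$ satisfies $|\eta-y_{\rm s}|\le Cre^{-cs/r^3}$. By (4.2), $y_{\rm s}$ is an average of $r\tilde w$ over a $\theta$-scale $O(r^2/Y^2)$. Define the bounded function

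$$\beta=\tilde w\,Q_\infty(y_{\rm s})/Q_\infty(r).$$

The droplets fall into three classes.

The first consists of those injected with radius below $rw_-/2$. By comparison with constant supersaturation, their number $N_1$ and total radius $L_1$ lie between the values of

$$\int_0^{rw_-/2}p(y)\int_0^y\frac{a^j\,da}{1-xa}\,dy\qquad(j=2\text{ and }3\text{ respectively})\tag{4.3}$$

at $x=1/(rw_\pm)$. Thus $N_1\sim m/3$ and $L_1=o(r)$.

The second consists of the other droplets below $y_{\rm s}$. Those of age $s$ were injected in an interval of length at most $Cre^{-cs/r^3}$. Their number is therefore $O(r^4p_*)$, where $p_*=\sup_{y\ge rw_-/2}p$, and their radii are $O(r)$.

The third consists of the droplets above $y_{\rm s}$. By (4.2), for $y\ge y_{\rm s}$ the trajectory $\eta_y$ enters $[0,2rw_+]$ at $\sigma=y^2/Y^2+O(r/Y)$. In (2.4), $Q$ may be replaced by $Q_\infty$. Replace $Q_\infty(\eta_y)$ by zero before this moment, and by $Q_\infty(y_{\rm s})$ afterwards. By (4.1), the errors in the integral over $\sigma$ are $O(r/Y)$ and $O(\nu r^2/Y^2)$ respectively, in units of $Q_\infty(r)$. Hence

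$$S(y)=s_*Q_\infty(r)\Big[\int_{y^2/Y^2}^1\beta(\theta-\sigma)\,d\sigma+O(r/Y)\Big].$$

The number in this class is $O(r/Y)$. Its total radius is $y_{\rm s}S(y_{\rm s})+\int_{y_{\rm s}}^YS\,dy$.

Adding the three classes gives, uniformly in $\theta$ and $\tilde w$,

$$N=N_1+O(\mathcal E),\qquad\frac Lr=\frac{L_1}r+\frac{Y^3Q_\infty(r)}3\,k*\beta+O(\mathcal E).\tag{4.4}$$

Here $*$ denotes convolution in $\theta$, and $\mathcal E=r/Y+r^4p_*\to0$.

Finally, define $W$ as the periodic solution of

$$\frac\epsilon{rs_*\tilde w^2}\frac{dW}{d\theta}=\frac Lr-NW.\tag{4.5}$$

Equation (2.2) is equivalent to $W=\tilde w$, and $W$ depends compactly on $\tilde w$. It is an average of $L/(rN)$ over a $\theta$-scale $O(Y^{-2})$. Since $k*\beta$ is uniformly Lipschitz, this averaging changes $k*\beta$ by only $O(Y^{-2})$.

### 4.4 Oscillations for power-law tails

Let $n>n_1$ be finite, and different from every $n_j$. Put $w=1+\phi(\omega\theta)$, with $\pi\le\omega\le2\pi$. Let $\tilde w$ be $w$ clipped to $[w_-,w_+]$, where $w_+=2w_-^{-n}$ and $w_-$ will be chosen below. Define $\mathcal T_Y\phi=\lambda(W-1)$.

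By (4.4), $W=k*\beta+o(1)$. Along convergent sequences $y_{\rm s}/r\to\tilde w$, so $\beta\to\tilde w^{-n}$. The maps therefore converge in the sense of section 4.1. The fixed points of the limit satisfy

$$w=1+\lambda(k*b-1),\qquad b=\tilde w^{-n}.\tag{4.6}$$

The only constant solution is $w=1$. Every solution has $0<w\le w_-^{-n}$, which gives (a) and shows that the upper clipping is inactive.

The multipliers are $H_j=1+\lambda n\hat k(ij\omega)$. By section 3.1, none vanishes on $\partial D$. The only zero of $H_1$ is at $(\omega_1,n_1/n)$, and it is non-degenerate by (3.5). This gives (c).

For (b), the side $\lambda=0$ is immediate. On the sides $\omega=\pi$ and $\omega=2\pi$, the solution has period $2$ in $\theta$. Differentiating (4.6) gives

$$w'(\theta+1)=\lambda\int_0^1k'(\sigma)\,[b(\theta+1-\sigma)-b(\theta)]\,d\sigma.$$

Multiply by $w(\theta)$ and integrate over $[0,2]$. The left side vanishes, because integration by parts and a unit shift turn it into its own negative.

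For the right side, write $b=\Psi'(w)$ with $\Psi$ concave. For any shift $\gamma$,

$$\int w(\theta)[b(\theta+\gamma)-b(\theta)]\,d\theta=\int b(\theta)[w(\theta-\gamma)-w(\theta)]\,d\theta\ge\int[\Psi(w(\theta-\gamma))-\Psi(w(\theta))]\,d\theta=0.$$

(This inequality is familiar in feedback theory [16].) Equality requires $b(\theta-\gamma)=b(\theta)$ for all $\theta$. Since $k'>0$ on $(0,1)$, it follows that $b$ is constant, and so $w=1$. This proves (b).

It remains to remove the lower clipping. Take $\lambda=1$, let $h=\min\tilde w$, and suppose $h\le1$. It will be shown that $h\ge c$, where the constants now depend only on $n$. Recall that $n>2$, and put $B=h^{-(n-2)/3}$.

*The integral of $b$ over any unit interval is at most $CB$.* Once this integral has reached $B$, we have $w\ge Bt^{1/2}$ at a time $t$ later within the interval. The remainder is therefore at most

$$\int_0^\infty\min\big(h^{-n},(Bt^{1/2})^{-n}\big)\,dt=\frac n{n-2}B.$$

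*The function $\tilde w$ cannot rise quickly.* Since $k(\sigma+t)-k(\sigma)\le\frac32t^{1/2}$, we have $\tilde w(\theta+t)\le\tilde w(\theta)+CBt^{1/2}$ for $0\le t\le1$. So $b(\theta+t)\ge2^{-n}b(\theta)$ for $0\le t\le c\min(1,\tilde w(\theta)^2/B^2)$. Substituting in $w=k*b$ gives

$$w(\theta+1)\ge c\,b(\theta)\min\big(1,\,b(\theta)^{-2/n}B^{-2}\big).\tag{4.7}$$

*The function $w$ cannot fall quickly near its minimum.* Wherever $w(\theta)\le2h$, (4.7) gives

$$b(\theta-1)\le C\max\big(h,(hB^2)^{n/(n-2)}\big)\le Ch^{1-2n/3}.$$

At such points $w'(\theta)\ge-\frac32b(\theta-1)\ge-Ch^{1-2n/3}$. Hence $\tilde w\le2h$ throughout an interval of length $ch^{2n/3}$ preceding a minimum of $w$. At that minimum,

$$h\ge w\ge(2h)^{-n}\big(ch^{2n/3}\big)^{3/2},$$

and the right side is a positive constant.

Choose $w_-$ smaller than this constant and smaller than $1$. Every solution of (4.6) with $\lambda=1$ then lies strictly between $w_-$ and $w_+$. The fixed points supplied by section 4.1 accumulate on non-constant solutions of (4.6). For large $Y$ they are therefore non-constant and unclipped, so they solve the original equations. The same compactness bounds their minimal $\theta$-periods from below. Also $\mu=r(w+o(1))$.

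**Result 4.** *Let (3.1) hold with $\kappa_{\rm c}<\kappa<\infty$, and with $\kappa$ outside the discrete set $\{1+n_j\}$. For all sufficiently large $Y$, the model has a periodic solution whose minimal period $T$ and range of mean radius satisfy*

$$c\,rY^2\le T\le C\,rY^2,\qquad c\,r\le\max\mu-\min\mu\le C\,r.$$

*If $Q_\infty\sim{\rm const}\times y^{-\kappa}$, these quantities are of order $Y^{2+3/\kappa}$ and $Y^{3/\kappa}$ respectively.*

### 4.5 Oscillations for Gaussian tails

Fix $\Delta$. In this case $\mathcal E=O(Y^{-c})$. By (4.3), $N_1$ and $L_1$ differ from their steady values by $O(1/(r\nu))$. Subtracting the steady state, for which $\beta=1$, from (4.4) gives

$$W=1+c_Y(k*\beta-1)+o(1/\nu),\tag{4.8}$$

with constants $c_Y\to1$.

Put $\tilde w=1-\tilde\phi(\omega\theta)/\nu$, where $\tilde\phi$ is $\phi$ clipped to $[-10,10]$. Take $\omega=2\pi\lfloor\nu/2\pi\rfloor+\psi$, and use $(\psi,\lambda)$ as the coordinates on $D$. With $U=\nu(1-W)$, and angular brackets denoting the mean over $\tau=\omega\theta$, define

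$$\mathcal T_Y\phi=\langle\phi\rangle+\nu^{-1}\langle U-\phi\rangle+\lambda\,(U-\langle U\rangle).$$

At $\lambda=1$, a fixed point has $U=\phi$. If it is unclipped, it solves the model.

Let $V(\tau)$ be the primitive of $\beta-\langle\beta\rangle$ with zero mean. Integration by parts gives

$$\omega\,(k*\beta-\langle\beta\rangle)=-\tfrac32V(\tau-\psi)+\int_0^1k'(\sigma)V(\tau-\omega\sigma)\,d\sigma.$$

The last integral tends uniformly to zero, since $k'$ is integrable and $V$ is uniformly bounded, periodic and of zero mean. Because $\omega\ll Y^2/r^2$, along convergent sequences $\nu(1-y_{\rm s}/r)\to\tilde\phi$, so that $\beta\to e^{\tilde\phi}$. The maps thus converge in the required sense. The fixed points of the limit obey an equation of Wright's type:

$$\phi'(\tau)=\tfrac32\lambda\,\big[e^{\tilde\phi(\tau-\psi)}-1\big],\qquad\langle e^{\tilde\phi}\rangle=1.\tag{4.9}$$

The second condition shows that $\phi$ vanishes somewhere, and that $\int_0^{2\pi}|\phi'|\le6\pi$. So $|\phi|\le3\pi<10$. This gives (a) and removes the clipping.

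At $\psi=2\pi$, (4.9) is an autonomous scalar differential equation, whose periodic solutions are constant. At $\psi=\pi$, we have $0=\int\phi(\tau)\phi'(\tau+\pi)\,d\tau=\frac32\lambda\int\phi(e^\phi-1)\,d\tau$. In both cases, and also at $\lambda=0$, it follows that $\phi=0$. This gives (b).

Finally, $H_0=1$ and $H_j=1-3\lambda e^{-ij\psi}/(2ij)$. The only zero is a non-degenerate zero of $H_1$, at $(\psi,\lambda)=(3\pi/2,2/3)$. This gives (c).

**Result 5.** *For every fixed $\Delta>0$ and all sufficiently large $Y$, the Gaussian model has a non-constant periodic solution. It has a period asymptotic to $\pi rY^2/\nu$, and the relative amplitude of $x$ is of order $1/\nu$.*

## 5. Concluding remarks

The transition seen in the simulations of [4] has been shown to be a property of the mean-field equations. It occurs for every cutoff $Y>1$ and every value of the stiffness parameter, and periodic solutions bifurcate at the threshold. For $Y\ge Y_0>1$, the critical width lies between two multiples of $Y$.

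At large cutoff the mechanism is simple. Only droplets injected above the critical radius survive, so the supply of growing droplets varies as $x^\kappa$. These droplets depress the supersaturation most strongly just before they are removed. This delayed feedback is unstable when $\kappa$ exceeds $\kappa_{\rm c}\approx3.6$. Among distributions satisfying (3.1) with a finite rate of mass injection, stability at large cutoff is thus confined to a narrow range of heavy tails. In particular, a log-normal supply, a common model for aerosols, is always unstable when the cutoff is large enough. Result 4 also shows that periodic states need not follow the cubic law for the period proposed in [4] for Gaussian injection.

The degree argument proves existence, but does not show that the periodic solutions are attracting or unique. The solutions of Result 5 are small and comparatively rapid, and are not the large relaxation cycles seen in [4]. The period of those cycles, and the apparent onset of chaos, remain open problems.
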